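\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A (Associativity)}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C (Contractibility)}
\newtheorem*{thmE}{Theorem E (Equivalence)}
\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\para}[1]{\par\medskip\refstepcounter{lemma}%
  \noindent\textbf{\thelemma\ #1}\ }

\newcommand{\CC}{\mathscr{C}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\Ceq}{\mathscr{C}^{\mathrm{eq}}}
\newcommand{\h}{\mathbin{\#}}
\newcommand{\then}{\mathbin{;}}
\newcommand{\sA}{\mathsf{A}}
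\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\To}{\Rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\title{Coherence for weak units, by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the coherence theorems of Joyal and Kock for weak
units $(I,\alpha)$ in a semi-monoidal $2$-category. Among the objects
equivalent to $I$, the invertible $2$-cells between two isomorphic equivalences
form a torsor under a fixed abelian group, and all compositions are additive.
The pentagon equation contains the associator three times on one side and twice
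on the other, so it has exactly one solution (Theorem~A). Being unique, this
solution is preserved by morphisms of units (Theorem~B). A count of two against
one shows that the $2$-category of units is empty or contractible (Theorem~C).
Contractibility in turn shortens the comparison with the units of Gordon, Power
and Street (Theorem~E).
\end{abstract}

\section*{Introduction}

A weak unit in a $2$-category with an associative tensor product is a
cancellable object $I$ together with an equivalence $\alpha:II\to I$. The
definition mentions no coherence cells and no equations. Joyal and
Kock~\cite{JK} proved that none are needed: $\alpha$ has a canonical associator
satisfying the pentagon equation, morphisms of units respect it, units are
unique up to contractible choice, and the notion agrees with the one contained
in the definition of tricategory~\cite{GPS}. These are their Theorems A, B, C
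and~E. We prove all four, under the same hypotheses and with the same letters.

The proofs in \cite{JK} all pass through left and right constraints
$IX\to X\leftarrow XI$. These are chosen first; the associator is pasted
together from them and shown not to depend on the choice; the construction is
repeated in a $2$-category of arrows, where cancellability has to be proved
again; and morphisms and $2$-morphisms of units are translated into the language
of constraints in order to prove contractibility.

Here the first three theorems are proved without constraints. The unknown in
each equation to be solved ranges over a torsor under an abelian group. If the
unknown occurs $n+1$ times on one side and $n$ times on the other, then changing
it by $a$ changes the difference of the two sides by $a$, and so there is exactly
one solution. The case $n=2$ is Theorem~A, with the additional information that
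the pentagon equation alone determines the associator. This reduces Theorem~B to
transport of structure. The case $n=1$, used once for arrows and once for
$2$-cells, is Theorem~C.

\medskip

Section~\ref{sec:one} treats dimension $1$ and contains the lemma that produces
the abelian group. Section~\ref{sec:def} gives definitions and statements, and
Sections \ref{sec:A}, \ref{sec:B} and~\ref{sec:C} prove Theorems A, B and~C.
Constraints, which are part of the statement of Theorem~E, are recalled in
Section~\ref{sec:GPS}, and that theorem is proved in Section~\ref{sec:E}. On the
way we recover the observation of \cite{JK} that the two unit axioms of
\cite{GPS} are equivalent in this setting. Only elementary $2$-category theory is
assumed; no result of \cite{JK} is used.

\medskip

In dimension $1$ this view of units is due to Saavedra~\cite{Saavedra} and was
developed by Kock~\cite{Kock}; Lemma~\ref{dim1} belongs to that theory.
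Lemma~\ref{EH} is a variant of the Eckmann--Hilton argument~\cite{EH}. Adjusting
an associator by automorphisms of the unit is familiar from S\'inh's
classification of categorical groups~\cite{Sinh}, and our counts are the
coboundaries $1-1+1$ and $1-1+1-1+1$ in the bar complex of the trivial group. The
closest predecessor of our proof of Theorem~C is the work of Aldrovandi and
Tatar~\cite{AT}, who also avoid constraints by passing to a group-like part of
the structure, which they model by torsors and $2$-crossed modules.
Kraus~\cite{Kraus} proves a uniqueness theorem for idempotent equivalences in
type theory, motivated by the dunce hat, whose boundary word exhibits the same
count of two against one. Uniqueness of units in $\infty$-categorical settings is
established by homotopical methods in \cite[\S5.4.3]{Lurie}, \cite{Harpaz} and
\cite{Oldervoll}.

From \cite{JK} we borrow the idea of working in a $2$-category of arrows, though
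we need much less about it. The formulation of Theorem~E is theirs, as are the
constructions of the constraints, the Kelly cell and the cells attached to a
morphism. In particular Proposition~\ref{forward} is their argument, rearranged.
The savings in Theorem~E are in the opposite direction: the auxiliary cells and
identities developed in \cite{JK} for classical units are not needed, and
morphisms are lifted by means of Theorem~C.

\section{Idempotents in semi-monoidal groupoids}\label{sec:one}

Tensor products are written by juxtaposition. Composition is written $\h$, in
diagrammatic order, and an object also stands for its identity arrow. In this
section $\BB$ is a non-empty connected groupoid with a strictly associative
tensor functor.

\begin{lemma}\label{EH}
Let $\pi$ be a functor from $\BB$ to groups, equipped with natural and
associative homomorphisms $\otimes:\pi(X)\times\pi(Y)\to\pi(XY)$. Suppose all the
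maps $a\mapsto a\otimes1$ and $b\mapsto1\otimes b$ are bijective. Then the groups
$\pi(X)$ can be identified with a single abelian group $\Gamma$, in such a way
that every $\pi(f)$ is the identity and $a\otimes b=a+b$.
\end{lemma}

\begin{proof}
Let $f:X\to X$. The map $\pi(fX)$ fixes every $1\otimes b$, so it is the
identity. It sends $a\otimes1$ to $\pi(f)(a)\otimes1$, so $\pi(f)$ is the
identity too. Hence parallel arrows induce the same isomorphism, and we use these
isomorphisms to identify all the $\pi(X)$ with one group $\Gamma$. By naturality,
$\otimes$ becomes a single homomorphism $\Gamma\times\Gamma\to\Gamma$,
independent of $X$ and $Y$.

The bijection $a\mapsto a\otimes1$ is idempotent, because
$(a\otimes1)\otimes1=a\otimes(1\otimes1)=a\otimes1$. It is therefore the identity,
and similarly $1\otimes b=b$. Since $(a,1)$ and $(1,b)$ commute and have product
$(a,b)$, we get $a\cdot b=a\otimes b=b\cdot a$.
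\end{proof}

\begin{lemma}\label{dim1}
Suppose that tensoring with any object of $\BB$, on either side, is fully
faithful. Let $\alpha:II\to I$ and $\beta:JJ\to J$ be arrows of $\BB$. Then
\begin{enumerate}
\item[(i)] $I\alpha=\alpha I$;
\item[(ii)] there is exactly one $u:I\to J$ with $\alpha\h u=uu\h\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{EH} to $\pi(X)=\Aut(X)$, with arrows acting by conjugation.
Setting $f+a:=a\h f=f\h a$ gives a simply transitive action of $\Gamma$ on every
hom set, and
\[
(f+a)\h(g+b)=(f\h g)+a+b,\qquad (f+a)(g+b)=fg+a+b .
\]

(i) Write $\alpha I=I\alpha+a$. Then $\alpha II=I\alpha I+a=II\alpha+2a$. The
identity $\alpha II\h I\alpha=\alpha\alpha=II\alpha\h\alpha I$ now reads
$(II\alpha\h I\alpha)+2a=(II\alpha\h I\alpha)+a$, so $a=0$.

(ii) Take any $u:I\to J$ and write $\alpha\h u=(uu\h\beta)+c$. Then $u+a$ is a
solution if and only if $c+a=2a$, that is, $a=c$.
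\end{proof}

\section{Weak units in dimension 2: definitions and statements}\label{sec:def}

\para{Conventions.}
Throughout, $\CC$ is a \emph{semi-monoidal $2$-category}: a strict $2$-category
with a strictly associative strict $2$-functor $\CC\times\CC\to\CC$. We write
$\h$ for horizontal composition and a semicolon for vertical composition, both in
diagrammatic order. Tensor products bind most tightly. An arrow also stands for
its identity $2$-cell. By \emph{interchange} we mean the identities
\[
(\sS\h g)\then(f'\h\sT)=\sS\h\sT=(f\h\sT)\then(\sS\h g')
\qquad(\sS:f\To f',\ \sT:g\To g'),
\]
together with functoriality of the tensor product for both compositions.

An \emph{equivalence} is an arrow with a pseudo-inverse. Tensor products of
equivalences are equivalences. Composing with an equivalence is an equivalence of
hom categories, so whiskering with it is bijective on $2$-cells and reflects
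invertibility. This is what we use when we cancel an equivalence.

\para{Cancellable objects.}\label{canc}
An object $I$ is \emph{cancellable} if the functors
\[
\Hom(X,Y)\to\Hom(IX,IY),\qquad \Hom(X,Y)\to\Hom(XI,YI)
\]
are equivalences of categories for all $X,Y$. Then $f$ is an equivalence whenever
$If$ or $fI$ is one. If $I$ is cancellable and $u:I\to J$ is an equivalence, then
for arrows and $2$-cells $f$ from $X$ to $Y$ we have
\[
If\h uY=uf=uX\h Jf ,
\]
and similarly on the other side. Hence $J$ is cancellable, and tensoring with $u$
on either side is also an equivalence of hom categories.

\para{Units.}
A \emph{unit} is a pair $(I,\alpha)$ with $I$ cancellable and $\alpha:II\to I$ an
equivalence. A \emph{morphism} $(I,\alpha)\to(J,\beta)$ is an equivalence
$u:I\to J$ with an invertible $2$-cell $\sU:\alpha\h u\To uu\h\beta$. A
\emph{$2$-morphism} $(u,\sU)\To(v,\sV)$ is an invertible $2$-cell $\sT:u\To v$
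such that
\begin{equation}\label{cyl}
\sU\then(\sT\sT\h\beta)=(\alpha\h\sT)\then\sV .
\end{equation}
Morphisms compose by pasting squares, and we obtain a $2$-category $\EE$.

\para{Semi-monoids.}
A \emph{semi-monoid} is an object $I$ with an arrow $\alpha:II\to I$ and an
invertible $2$-cell $\sA:I\alpha\h\alpha\To\alpha I\h\alpha$, the
\emph{associator}, satisfying the pentagon equation
\begin{equation}\label{pent}
(I\sA\h\alpha)\then(I\alpha I\h\sA)\then(\sA I\h\alpha)
=(II\alpha\h\sA)\then(\alpha II\h\sA).
\end{equation}
A \emph{semi-monoid map} $(I,\alpha,\sA)\to(J,\beta,\sA')$ is an arrow $u:I\to J$
with an invertible $2$-cell $\sU:\alpha\h u\To uu\h\beta$ such that
\begin{equation}\label{cube}
(\sA\h u)\then(\alpha I\h\sU)\then(\sU u\h\beta)
=(I\alpha\h\sU)\then(u\sU\h\beta)\then(uuu\h\sA').
\end{equation}

\begin{thmA}
For every unit $(I,\alpha)$ there is exactly one invertible $2$-cell
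$\sA_\alpha:I\alpha\h\alpha\To\alpha I\h\alpha$ satisfying the pentagon equation.
\end{thmA}

\begin{thmB}
Every morphism of units $(I,\alpha)\to(J,\beta)$ is a semi-monoid map
$(I,\alpha,\sA_\alpha)\to(J,\beta,\sA_\beta)$.
\end{thmB}

\begin{thmC}
The $2$-category $\EE$ is empty or contractible: any two units are joined by a
morphism, and any two parallel morphisms by exactly one $2$-morphism.
\end{thmC}

Theorem~E says that $\EE$ is equivalent to the $2$-category of units in the sense
of \cite{GPS}. Its precise form is stated in Section~\ref{sec:E}.

\section{Scalars, and the pentagon equation (Theorem A)}\label{sec:A}

\para{The component of a unit.}\label{component}
Fix a unit $(I,\alpha)$. Let $\DD\subset\CC$ consist of the objects equivalent to
$I$, the equivalences between them, and the invertible $2$-cells between those.
It is closed under tensor products, since $XY\simeq II\simeq I$. By \ref{canc},
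tensoring with an object of $\DD$ is an equivalence on the hom categories of
$\CC$ and reflects equivalences, so it is also an equivalence on the hom
categories of $\DD$. Identifying isomorphic arrows of $\DD$ therefore gives a
connected groupoid $\BB$ to which Lemma~\ref{dim1} applies.

\begin{lemma}\label{scalars}
There is an abelian group $\Gamma$ acting simply transitively on every non-empty
set of $2$-cells $f\To g$ in $\DD$, such that
\[
(\sS+a)*(\sT+b)=(\sS*\sT)+a+b
\]
when $*$ is vertical composition, horizontal composition or tensor product.
\end{lemma}

\begin{proof}
Let $\pi(X)=\Aut(\id_X)$. For $f:X\to Y$ in $\DD$, whiskering identifies both
$\pi(X)$ and $\pi(Y)$ with $\Aut(f)$. So the equation $a\h f=f\h\pi(f)(a)$
defines an isomorphism $\pi(f)$, compatibly with composition and tensor product.
For $\sT:f\To g$ in $\DD$, interchange gives
\[
(a\h f)\then\sT=\sT\then(a\h g),\qquad (f\h b)\then\sT=\sT\then(g\h b),
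\]
whence $\pi(f)=\pi(g)$. Thus $\pi$ is a functor on $\BB$. By cancellability, the
tensor product of $2$-cells satisfies the hypotheses of Lemma~\ref{EH}. Let
$\Gamma$ be the resulting group, so that $a\h f=f\h a$ for all $a$ and $f$, and
put
\[
\sT+a\ :=\ (a\h f)\then\sT\ =\ \sT\then(a\h g)\ =\ a\h\sT\ =\ \sT\h a .
\]
The first expression shows that this is a simply transitive action. The first two
give the rule for vertical composition, and the last two give the rule for
horizontal composition. Finally, $(a\h\sS)(b\h\sT)=(a\otimes b)\h\sS\sT$, and
$a\otimes b=a+b$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{dim1}(i), the arrows $I\alpha$ and $\alpha I$ are isomorphic. So
there is some invertible $\sA:I\alpha\h\alpha\To\alpha I\h\alpha$, and every other
is uniquely of the form $\sA+a$. For $\sA$ itself, the right side of \eqref{pent}
is the left side plus some $c\in\Gamma$. Replacing $\sA$ by $\sA+a$ adds $3a$ on
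the left and $2a$ on the right. Hence $\sA+a$ satisfies \eqref{pent} if and only
if $a=c$.
\end{proof}

\begin{remark}
Although we shall not need it, it is easy to see directly that $\sA_\alpha$ is the
cell constructed in \cite[\S3]{JK}. Write $\sA_\alpha=\sS\h\alpha$ with
$\sS:I\alpha\To\alpha I$. The construction in question chooses arrows
$\lambda,\rho:II\to I$ and invertible cells $\sL:I\lambda\To\alpha I$ and
$\sR:I\alpha\To\rho I$, and determines $\sS$ by
\[
(I\sL\h I\alpha)\then(I\alpha I\h\sS)\then(\sR I\h\alpha I)
=(II\lambda\h\sR)\then(\rho II\h\sL).
\]
To check this equation for our $\sS$, use cancellability to write
$\sL=Iq\then\sS$ and $\sR=\sS\then pI$. By interchange, each side becomes the
corresponding side of \eqref{pent}, with the final $\alpha$ cancelled, preceded by
$IIq\h I\alpha$ and followed by $pII\h\alpha I$.
\end{remark}

\section{The 2-category of equivalences, and Theorem B}\label{sec:B}

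\para{Transport along equivalences.}\label{lift}
Let $\Ceq$ be the following $2$-category. Its objects are the equivalences
$x:X_0\to X_1$ of $\CC$. An arrow $x\to y$ is a triple $(f_0,f_1,\sF)$ with
$f_i:X_i\to Y_i$ and $\sF:f_0\h y\To x\h f_1$ invertible. Composition is given by
\[
(f_0,f_1,\sF)\h(g_0,g_1,\sG)
=\bigl(f_0\h g_0,\ f_1\h g_1,\ (f_0\h\sG)\then(\sF\h g_1)\bigr).
\]
A $2$-cell between parallel arrows $(f_0,f_1,\sF)$ and $(g_0,g_1,\sG)$ from $x$ to
$y$ is a pair of $2$-cells $m_i:f_i\To g_i$ with
\begin{equation}\label{pair}
(m_0\h y)\then\sG=\sF\then(x\h m_1).
\end{equation}
Tensor products, and compositions of $2$-cells, are taken componentwise. Thus
$\Ceq$ is semi-monoidal, and its two projections to $\CC$ strictly preserve all
the operations.

Since $x$ and $y$ are equivalences, \eqref{pair} can be solved uniquely for
either of $m_0,m_1$ in terms of the other, and one is invertible if the other is.
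So, between given parallel arrows of $\Ceq$, \emph{every $m_1$ lifts to exactly
one $2$-cell $(m_0,m_1)$}. In particular, parallel $2$-cells with equal second
components have equal first components.

\begin{proof}[Proof of Theorem B]
A morphism of units $(u,\sU)$ gives an object $u$ of $\Ceq$ and an arrow
$\mu=(\alpha,\beta,\sU):uu\to u$. Lift $\sA_\beta$ to a $2$-cell
\[
(\sA,\sA_\beta):u\mu\h\mu\To\mu u\h\mu .
\]
The two sides of the pentagon equation for this $2$-cell have equal second
components, hence equal first components. So $\sA$ satisfies \eqref{pent}, and
$\sA=\sA_\alpha$ by Theorem~A. Equation~\eqref{pair} for the pair
$(\sA_\alpha,\sA_\beta)$ is precisely \eqref{cube}.
\end{proof}

\section{Contractibility of the 2-category of units (Theorem C)}\label{sec:C}

\begin{proof}[Proof of Theorem C]
Let $(I,\alpha)$ and $(J,\beta)$ be units. Cancelling $I$ on the left of the
equivalence $\alpha J:IIJ\to IJ$ gives $IJ\simeq J$. Cancelling $J$ on the right of
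$I\beta:IJJ\to IJ$ gives $IJ\simeq I$. So both units lie in the $2$-category $\DD$
of \ref{component}.

By Lemma~\ref{dim1}(ii), there is exactly one isomorphism class of equivalences
$u:I\to J$ with $\alpha\h u\cong uu\h\beta$. Hence a morphism of units exists, and
for any two such morphisms $(u,\sU)$ and $(v,\sV)$ there is some invertible
$\sT:u\To v$. The right side of \eqref{cyl} is then the left side plus some $c$ in
the group of Lemma~\ref{scalars}. Replacing $\sT$ by $\sT+a$ adds $2a$ on the left
and $a$ on the right. Hence $\sT+a$ is a $2$-morphism if and only if $a=c$.
\end{proof}

\section{Gordon--Power--Street units}\label{sec:GPS}

\para{Natural families.}
We call a family of arrows \emph{natural} when it is given as a pseudonatural
transformation between $2$-functors $\CC^n\to\CC$. A family of $2$-cells
$\sT:\varphi\To\psi$ between natural families $\varphi,\psi:F\to G$ is
\emph{natural} if it is a modification, that is,
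\begin{equation}\label{mod}
\varphi_f\then(\sT_X\h G(f))=(F(f)\h\sT_{X'})\then\psi_f
\qquad\text{for all }f:X\to X' \text{ in }\CC^n .
\end{equation}
Constant families are natural. Natural families are closed under the
compositions, the pointwise tensor product and inversion of $2$-cells, and under
substituting tensor products or fixed objects for the variables. They obey
interchange. Part (i) of the next lemma says that naturality also survives
cancellation. It accounts for the naturality of all the $2$-cells defined by
cancellation in Section~\ref{sec:E}.

\begin{lemma}\label{nat}
Let $I$ be cancellable and $u:I\to J$ an equivalence, possibly the identity.
\begin{enumerate}
\item[(i)] A family of $2$-cells $\sT$ between natural families is natural if
$u\sT$ or $\sT u$ is, or if its whiskering with a natural family of equivalences
is.
\item[(ii)] Every natural family $\theta:IF\to IG$ is naturally isomorphic to
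$I\varphi$ for some natural $\varphi:F\to G$; similarly on the right.
\item[(iii)] Two parallel natural families of $2$-cells that agree at an object of
$\CC^n$ agree at all equivalent objects.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Equation \eqref{mod} for the new family is obtained from that for $\sT$ by
tensoring with $u$, or by whiskering with an equivalence and composing with an
invertible $2$-cell. These operations are injective.

(ii) Choose arrows $\varphi_X$ and isomorphisms $I\varphi_X\cong\theta_X$, and
transport the cells $\theta_f$ along them. The resulting cells are uniquely of the
form $I\varphi_f$, and the axioms for $\varphi$ follow by cancelling $I$.

(iii) If $f$ is an equivalence, \eqref{mod} determines $\sT_{X'}$ from $\sT_X$.
\end{proof}

\para{GPS units.}\label{GPSdef}
Consider an object $I$ with natural equivalences $\lambda_X:IX\to X$ and
$\rho_X:XI\to X$, the \emph{constraints}, and a natural invertible \emph{Kelly
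cell} $\sK_{X,Y}:X\lambda_Y\To\rho_XY$. Such an $I$ is cancellable: the functor
$f\mapsto If\h\lambda_Y$ on $\Hom(X,Y)$ is isomorphic to the equivalence
$f\mapsto\lambda_X\h f$, and similarly on the right.

The quadruple $(I,\lambda,\rho,\sK)$ is a \emph{GPS unit} if there are natural
invertible cells $\sK^\lambda_{Y,Z}:\lambda_{YZ}\To\lambda_YZ$ and
$\sK^\rho_{X,Y}:X\rho_Y\To\rho_{XY}$ such that
\begin{align}
\sK_{X,YZ}&=X\sK^\lambda_{Y,Z}\then\sK_{X,Y}Z,\label{TA2}\\
\sK_{XY,Z}&=X\sK_{Y,Z}\then\sK^\rho_{X,Y}Z.\label{TA3}
\end{align}
These are the axioms TA2 and TA3 of \cite{GPS}, in the form used in \cite{JK}. By
cancellability they determine $\sK^\lambda$ and $\sK^\rho$.

A \emph{morphism} $(I,\lambda,\rho,\sK)\to(J,\lambda',\rho',\sK')$ is an arrow
$u:I\to J$ with natural invertible cells $\sU^l_X:\lambda_X\To uX\h\lambda'_X$ and
$\sU^r_X:\rho_X\To Xu\h\rho'_X$ such that
\begin{equation}\label{PK}
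\sK_{X,Y}\then\sU^r_XY=X\sU^l_Y\then(XuY\h\sK'_{X,Y}).
\end{equation}
The cell $\sU^l_I$ shows that $uI$, and hence $u$, is an equivalence. A
\emph{$2$-morphism} $(u,\sU^l,\sU^r)\To(v,\sV^l,\sV^r)$ is a $2$-cell
$\sT:u\To v$ such that
\begin{equation}\label{TX}
\sU^l_Y\then(\sT Y\h\lambda'_Y)=\sV^l_Y,\qquad
\sU^r_X\then(X\sT\h\rho'_X)=\sV^r_X .
\end{equation}
The resulting $2$-category is denoted $\GG$.

\begin{lemma}\label{Gthin}
Between parallel arrows of $\GG$ there is exactly one $2$-cell, and it is
invertible.
\end{lemma}

\begin{proof}
There are unique $t_Y:uY\To vY$ and $s_X:Xu\To Xv$ that can take the places of
$\sT Y$ and $X\sT$ in \eqref{TX}, and they are invertible. Using \eqref{PK} for
$v$, then interchange, then \eqref{PK} for $u$, we get
\begin{align*}
\sK_{X,Y}\then\sU^r_XY\then(s_XY\h\rho'_XY)
&=X\sU^l_Y\then(Xt_Y\h X\lambda'_Y)\then(XvY\h\sK'_{X,Y})\\
&=X\sU^l_Y\then(XuY\h\sK'_{X,Y})\then(Xt_Y\h\rho'_XY)\\
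&=\sK_{X,Y}\then\sU^r_XY\then(Xt_Y\h\rho'_XY).
\end{align*}
Hence $s_XY=Xt_Y$. We conclude as for double centralisers of a monoid. The only
candidate for $\sT$ is the invertible cell defined by $I\sT=s_I$. For this cell,
$It_Y=s_IY=I\sT Y$ gives $t_Y=\sT Y$, and then $s_XI=Xt_I=X\sT I$ gives
$s_X=X\sT$.
\end{proof}

\section{Comparison of the two notions (Theorem E)}\label{sec:E}

\para{Matched triples.}\label{matched}
Fix equivalences $\alpha:II\to I$, $\rho:XI\to X$ and $\lambda:IY\to Y$. We say
that invertible $2$-cells
\[
\sR:X\alpha Y\To\rho IY,\qquad \sL:XI\lambda\To X\alpha Y,\qquad
\sK:X\lambda\To\rho Y
\]
form a \emph{matched triple} $(\sR,\sL,\sK)$ if
\begin{equation}\label{match}
(\sR\h X\lambda)\then(\sL\h\rho Y)=X\alpha Y\h\sK .
\end{equation}
The left side is defined because $\rho IY\h X\lambda=\rho\lambda=XI\lambda\h\rho Y$.
Matched triples have three properties.
\begin{enumerate}
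\item[(a)] Any two of the three cells extend uniquely to a matched triple.
\item[(b)] Tensoring a matched triple with an object, on either side, gives a
matched triple.
\item[(c)] If $(\sR,\sL,\sK)$ is matched, and $p:\rho\To\tilde\rho$ and
$q:\tilde\lambda\To\lambda$ are invertible, then
$(\sR\then pIY,\ \sL,\ \sK\then pY)$ and $(\sR,\ XIq\then\sL,\ Xq\then\sK)$ are
matched.
\end{enumerate}
For (a), cancel the equivalence $X\lambda$, $\rho Y$ or $X\alpha Y$. For (b),
tensor \eqref{match} with the object. For (c), combine \eqref{match} with the
interchange identities
\begin{align*}
(pIY\h X\lambda)\then(\sL\h\tilde\rho Y)
 &=\sL\h pY=(\sL\h\rho Y)\then(X\alpha Y\h pY),\\
(\sR\h X\tilde\lambda)\then(XIq\h\rho Y)
 &=\sR\h Xq=(X\alpha Y\h Xq)\then(\sR\h X\lambda).
\end{align*}

\para{Units with both structures.}
Following \cite{JK}, we compare $\EE$ and $\GG$ through a third $2$-category
$\UU$. An object of $\UU$ consists of an object $I$ with constraints and a Kelly
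cell as in \ref{GPSdef}, an equivalence $\alpha:II\to I$, and natural invertible
cells
\[
\sL_Y:I\lambda_Y\To\alpha Y,\qquad \sR_X:X\alpha\To\rho_XI .
\]
The only axiom is that $(\sR_XY,\ X\sL_Y,\ \sK_{X,Y})$ be matched for all $X,Y$.

Write $(J,\beta,\lambda',\rho',\sL',\sR',\sK')$ for a second object. An arrow to it
is a quadruple $(u,\sU,\sU^l,\sU^r)$, where $(u,\sU)$ is a morphism of units, and
$\sU^l,\sU^r$ are natural invertible cells satisfying \eqref{PK} and
\begin{align}
(\sL_Y\h uY)\then\sU Y&=u\sU^l_Y\then(uuY\h\sL'_Y),\label{P}\\
(\sR_X\h Xu)\then\sU^r_Xu&=X\sU\then(Xuu\h\sR'_X).\label{Q}
\end{align}
A $2$-cell of $\UU$ is a $2$-cell $\sT:u\To v$ satisfying \eqref{cyl} and
\eqref{TX}; the latter forces it to be invertible. Forgetting data gives
$2$-functors
\[
\EE\xleftarrow{\ \Phi\ }\UU\xrightarrow{\ \Psi\ }\GG ,
\]
the second of which is well defined by the following proposition.

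\begin{prop}\label{forward}
Every unit extends to an object of $\UU$, and every object of $\UU$ has an
underlying GPS unit.
\end{prop}

\begin{proof}
Given a unit, apply Lemma~\ref{nat}(ii) to $\alpha Y$ and $X\alpha$ to obtain
$(\lambda,\sL)$ and $(\rho,\sR)$. The arrows $\lambda_Y$ and $\rho_X$ are
equivalences by \ref{canc}, and \ref{matched}(a) supplies $\sK$.

Given an object of $\UU$, define $\sK^\lambda$ and $\sK^\rho$ by cancelling $I$ in
\[
\sL_{YZ}=I\sK^\lambda_{Y,Z}\then\sL_YZ,\qquad
\sR_{XY}=X\sR_Y\then\sK^\rho_{X,Y}I .
\]
Tensor the triple at $(X,Y)$ with $Z$ on the right and apply \ref{matched}(c) with
$q=\sK^\lambda_{Y,Z}$. Likewise, tensor the triple at $(Y,Z)$ with $X$ on the left
and apply \ref{matched}(c) with $p=\sK^\rho_{X,Y}$. We obtain the matched triples
\[
(\sR_XYZ,\ X\sL_{YZ},\ X\sK^\lambda_{Y,Z}\then\sK_{X,Y}Z),\qquad
(\sR_{XY}Z,\ XY\sL_Z,\ X\sK_{Y,Z}\then\sK^\rho_{X,Y}Z).
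\]
By \ref{matched}(a), their last entries are $\sK_{X,YZ}$ and $\sK_{XY,Z}$. This is
\eqref{TA2} and \eqref{TA3}.
\end{proof}

\begin{prop}\label{backward}
Every GPS unit extends to an object of $\UU$. Only \eqref{TA3} is needed for this.
\end{prop}

\begin{proof}
As in \cite{JK}, put $\alpha=\lambda_I$ and $\sR_X=\sK_{X,I}$. To find $\sL$, let
$\sM_{X,Y}$ be the natural family for which $(\sR_XY,\ \sM_{X,Y},\ \sK_{X,Y})$ is
matched. Tensor the triple at $(Y,Z)$ with $X$ on the left and apply
\ref{matched}(c) with $p=\sK^\rho_{X,Y}$. By \eqref{TA3}, used at $(X,Y,I)$ and at
$(X,Y,Z)$, the result is $(\sR_{XY}Z,\ X\sM_{Y,Z},\ \sK_{XY,Z})$. Hence
\[
\sM_{XY,Z}=X\sM_{Y,Z}.
\]
Define $\sL$ by $I\sL_Y=\sM_{I,Y}$. Then $\sM_{XI,Y}=XI\sL_Y$, so the natural
families $\sM_{X,Y}$ and $X\sL_Y$ agree at every pair of the form $(XI,Y)$. Since
$XI\simeq X$, they are equal by Lemma~\ref{nat}(iii).
\end{proof}

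\begin{cor}
A Kelly cell admits a $\sK^\lambda$ satisfying \eqref{TA2} if and only if it admits
a $\sK^\rho$ satisfying \eqref{TA3}.
\end{cor}

\begin{proof}
The two propositions give `if'. Reversing the tensor product, exchanging $\lambda$
with $\rho$ and inverting $\sK$ exchanges the two conditions.
\end{proof}

We turn to arrows. Fix two objects of $\UU$, with notation as above.

\begin{prop}\label{arrows}
Every morphism of units $(u,\sU):(I,\alpha)\to(J,\beta)$ has unique $\sU^l$ and
$\sU^r$ satisfying \eqref{P} and \eqref{Q}, and these make it an arrow of $\UU$.
\end{prop}

\begin{proof}
Solve \eqref{P} and \eqref{Q} for $u\sU^l_Y$ and $\sU^r_Xu$, and cancel $u$ by
\ref{canc}. This gives unique cells, which are natural and invertible. It remains
to prove \eqref{PK}, and we argue as for Theorem~B. Regard $X$ and $Y$ as objects
of $\Ceq$ through their identity arrows. Besides $\mu=(\alpha,\beta,\sU)$ we have
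arrows
\[
\bar\lambda=(\lambda_Y,\lambda'_Y,\sU^l_Y):uY\to Y,\qquad
\bar\rho=(\rho_X,\rho'_X,\sU^r_X):Xu\to X .
\]
Equations \eqref{P} and \eqref{Q} say that
$\bar\sL=(\sL_Y,\sL'_Y):u\bar\lambda\To\mu Y$ and
$\bar\sR=(\sR_X,\sR'_X):X\mu\To\bar\rho u$ are $2$-cells of $\Ceq$. By \ref{lift},
$\sK'_{X,Y}$ lifts to a $2$-cell
$\bar\sK=(\sS,\sK'_{X,Y}):X\bar\lambda\To\bar\rho Y$. Equation~\eqref{match} for
$(\bar\sR Y,X\bar\sL,\bar\sK)$ holds in the second component, hence in the first.
So $\sS=\sK_{X,Y}$ by \ref{matched}(a), and \eqref{pair} for $\bar\sK$ is
\eqref{PK}.
\end{proof}

\begin{lemma}\label{transport}
Let $f=(u,\sU,\sU^l,\sU^r)$ be an arrow of $\UU$, and $\sT:u\To v$ any invertible
$2$-cell of $\CC$. Define $\sV,\sV^l,\sV^r$ by \eqref{cyl} and \eqref{TX}. Then
$\sT_*f:=(v,\sV,\sV^l,\sV^r)$ is an arrow of $\UU$.
\end{lemma}

\begin{proof}
By Proposition~\ref{arrows}, it suffices to check \eqref{P} and \eqref{Q}.
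Tensoring the definition of $\sV^l_Y$ with $\sT$ gives
\[
u\sU^l_Y\then(\sT\sT Y\h J\lambda'_Y)=\sT\sV^l_Y=(I\lambda_Y\h\sT Y)\then v\sV^l_Y .
\]
Now follow both sides of \eqref{P} by $\sT\sT Y\h\beta Y$. Using interchange,
together with \eqref{cyl} on the left and the last display on the right, we obtain
\[
(I\lambda_Y\h\sT Y)\then(\sL_Y\h vY)\then\sV Y
=(I\lambda_Y\h\sT Y)\then v\sV^l_Y\then(vvY\h\sL'_Y).
\]
Cancelling the first factor gives \eqref{P} for $v$. In the same way, \eqref{Q}
followed by $X\sT\sT\h\rho'_XJ$ is \eqref{Q} for $v$ preceded by $X\alpha\h X\sT$.
\end{proof}

\begin{thmE}
The $2$-functors $\Phi:\UU\to\EE$ and $\Psi:\UU\to\GG$ are surjective on objects
and are isomorphisms on hom categories. In particular they are $2$-equivalences.
\end{thmE}

\begin{proof}
Surjectivity on objects is given by Propositions \ref{forward}
and~\ref{backward}. Fix two objects of $\UU$. On the arrows between them, $\Phi$ is
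bijective by Proposition~\ref{arrows}.

Next, $\Psi$ is injective on these arrows, because \eqref{P} at $Y=I$ determines
$\sU I$, and hence $\sU$, from $u$ and $\sU^l$. To see that it is surjective, let
$k$ be an arrow between the underlying GPS units. By Theorem~C and
Proposition~\ref{arrows}, there is some arrow $f$ between our two objects of $\UU$.
Lemma~\ref{Gthin} gives an invertible $\sT:\Psi f\To k$, and then
$\Psi(\sT_*f)=k$.

Finally, let $f$ and $g$ be parallel arrows of $\UU$, and let $\sT:\Phi f\To\Phi g$
be the unique $2$-cell given by Theorem~C. Then $\Phi(\sT_*f)=\Phi g$, so
$\sT_*f=g$. Thus $\sT$ is a $2$-cell $f\To g$ of $\UU$, necessarily the only one.
Each of $\UU$, $\EE$ and $\GG$ therefore has exactly one $2$-cell between any two
parallel arrows, and so $\Phi$ and $\Psi$ are bijective on $2$-cells.
\end{proof}

\end{document}
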